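\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbB}{{\mathbb{B}}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Naishul's theorem in higher dimension,\\ for H\"older conjugacies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
By Naishul's theorem, the angle of an elliptic fixed point of a holomorphic or area preserving map of the plane is a topological invariant. We prove that, in every dimension, the non-resonant eigenvalues of modulus one of holomorphic and symplectic germs are invariant under bi-H\"older conjugacy. The exponent is arbitrary, and there is no Diophantine or twist condition. The proof applies to all formally integrable germs, and in this class the H\"older condition is optimal. As a consequence, the whole Birkhoff normal form of a generic elliptic fixed point is invariant, up to sign, under volume preserving H\"older conjugacy.
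\end{abstract}

\section{Introduction}

Let $f$ be a germ of $C^\infty$ diffeomorphism of $\bbR^d$ fixing $0$. An eigenvalue of $Df(0)$ is called \emph{neutral} if it has modulus one. We ask whether the neutral eigenvalues can be recovered from the dynamics after a non-differentiable change of coordinates. In the plane this is done by counting the turns made by long orbits around $0$. In higher dimension one meets two obstacles:
\begin{itemize}
\item the complement of $0$ is simply connected, so there are no turns to count;
\item the invariant planes and tori of $Df(0)$ need not persist for $f$, and when a torus does persist, its rotation vector is only defined modulo $\mathrm{GL}(n,\bbZ)$.
\end{itemize}
We overcome both for H\"older changes of coordinates.

Two germs $f,g$ are \emph{H\"older conjugate} if $g=hfh^{-1}$ near $0$, where $h$ is a local homeomorphism fixing $0$ such that $h$ and $h^{-1}$ are H\"older continuous, with some positive exponent. This is the regularity of the Hartman--Grobman conjugacy. It retains neither the modulus nor the argument of a hyperbolic eigenvalue, as the maps $z\mapsto z|z|^{a+ib}$ show. We write $\ee(t)=\exp(2i\pi t)$.

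\begin{defi}
A holomorphic germ, or a $C^\infty$ symplectic germ, is \emph{non-resonant} if the neutral eigenvalues of the real linear map $Df(0)$, repeated with multiplicity, are $\ee(\pm\alpha_1),\dots,\ee(\pm\alpha_n)$, where $1,\alpha_1,\dots,\alpha_n$ are independent over $\bbQ$. Nothing is required of the other eigenvalues.
\end{defi}

\begin{theo}\label{theo.main}
Let $f,g$ be non-resonant germs, each of them holomorphic or symplectic. If they are H\"older conjugate, then the real linear maps $Df(0)$ and $Dg(0)$ have the same neutral eigenvalues.

If both germs are holomorphic and all the eigenvalues of $f$ are neutral, it is enough that $f$ be non-resonant.
\end{theo}

The proof only uses the shape of the formal normal form. For $t$ in $\bbR^n$ or in $\bbT^n=\bbR^n/\bbZ^n$, let $R_t$ be the rotation $(z_j)\mapsto(\ee(t_j)z_j)$ of $\bbC^n$. A function is \emph{flat}, or $O(|z|^\infty)$, if it is $O(|z|^K)$ for every $K$.

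\begin{defi}\label{def.integrable}
The germ $f$ is \emph{formally integrable} if there are $C^\infty$ coordinates $(z,y)\in\bbC^n\times\bbR^p$, and a $C^\infty$ map $\omega:\bbC^n\to\bbR^n$ invariant under all the rotations $R_t$, such that
$$
f(z,0)=(R_{\omega(z)}z,0)+O(|z|^\infty),\qquad Df(0)=R_{\omega(0)}\oplus L,
$$
where $L$ has no neutral eigenvalue. We call $\omega$ the \emph{frequency map}.
\end{defi}

\begin{theo}\label{theo.general}
Let $f,g$ be formally integrable, with frequency maps $\omega,\omega'$, and let $h$ be a H\"older conjugacy between them.
\begin{enumerate}
\item The two germs have the same number of neutral eigenvalues, and those which are not roots of unity coincide, with their multiplicities.
\item Suppose that the neutral eigenvalues are simple and are not roots of unity. Write $h(z,0)=(u(z),*)$ in the coordinates of definition~\ref{def.integrable}. Then, after renumbering, there are signs $\varepsilon_j$ such that
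$$
\omega'_j(u(z))=\varepsilon_j\,\omega_j(z)+O(|z|^\infty)\pmod\bbZ .
$$
\end{enumerate}
\end{theo}

Neither the H\"older condition nor formal integrability can be dispensed with, even for symplectic germs.

\begin{prop}\label{prop.sharp}
Let $\varpi$ be a continuous increasing function with $\varpi(0)=0$ and $\varpi(\delta)/\delta^\gamma\to\infty$ as $\delta\to0$, for every $\gamma>0$.
\begin{enumerate}
\item There are formally integrable $C^\infty$ symplectic germs $f_\theta$ of $\bbR^4$, $\theta\in\bbR$, with eigenvalues $\ee(\pm\theta),1,1$, any two of which are conjugate by a homeomorphism $h$ such that $h$ and $h^{-1}$ have modulus of continuity $O(\varpi)$.
\item There are real analytic symplectic germs with these same eigenvalues which are all H\"older conjugate.
\end{enumerate}
\end{prop}

These examples have $1$ as an eigenvalue. They do not decide whether theorem~\ref{theo.main} holds for arbitrary homeomorphisms, and we leave that question open.

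Item 2 of theorem~\ref{theo.general} leads to a stronger rigidity. Let $f$ be a non-resonant symplectic germ which is \emph{elliptic}, meaning that all its eigenvalues are neutral. In suitable symplectic coordinates its frequency map is $\nabla B(I)$, where $I_j=\pi|z_j|^2$ and $B(0)=0$. The Taylor series of $B$ is the \emph{Birkhoff normal form}. It is defined up to a permutation of the variables and the addition of an integer linear form. We say that $f$ is \emph{non-degenerate} if the Hessian matrix $b$ of $B$ at $0$ is invertible. We say that it has \emph{generic twist} if, in addition, the matrix $c=b^{-1}$ satisfies
$$
c_{ii}\neq0\ \mbox{ for all } i,\qquad \frac{c_{ij}^2}{c_{ii}c_{jj}}\notin\{\cos^2\pi\theta,\ \theta\in\bbQ\}\ \mbox{ for all } i\neq j.
$$
This excludes only countably many hypersurfaces of matrices $b$.

\begin{theo}\label{theo.birkhoff}
Let $f,g$ be non-resonant elliptic symplectic germs, with $f$ of generic twist and $g$ non-degenerate. If they are conjugate by a volume preserving bi-H\"older homeomorphism, then their Birkhoff normal forms are equal or opposite. Thus $f$ and $g$ are formally conjugate by a symplectic or anti-symplectic change of coordinates.
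\end{theo}

Let us place these statements among earlier results. Naishul~\cite{Na} proved that the angle of an elliptic fixed point is a topological invariant, up to sign, for holomorphic and for area preserving germs of the plane. Gambaudo and P\'ecou~\cite{GP} derived this from their linking property, and treated in the same way the rotation around an invariant torus of codimension two. Other proofs and a generalisation, based on prime ends, are in~\cite{GLP,PM}. Le Roux~\cite{LR1} showed that the only planar germs without the linking property are contractions, dilatations and holomorphic parabolic germs, up to conjugacy; this led to his local rotation set~\cite{LR2}. In the holomorphic setting, Ponce~\cite{Po} obtained a fibred version, and Lyubich, Radu and Tanase~\cite[theorem~5.3]{LRT} treated germs of $\bbC^2$ with one neutral and one attracting eigenvalue. In all these works a single angle is measured, in a two-dimensional direction.

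For linear maps, Kuiper and Robbin~\cite{KR} proved that the neutral eigenvalues which are not roots of unity are topological invariants. Cappell and Shaneson~\cite{CS} showed that roots of unity need not be. The linear theory covers linearisable germs. It also covers bi-Lipschitz conjugacies, since their rescalings accumulate on a conjugacy between the differentials. Rescalings of a H\"older map have no such compactness, and we know of no earlier result on several angles in this setting.

Our method is to look at one ball of radius $r$ at a time, and to follow orbits during times which are arbitrary powers of $1/r$. We show that the conjugacy is close, on this ball, to a map which is exactly equivariant under a compact group of rotations. The group depends on $r$, and may be finite. We then compare the dimensions of the fixed spaces of its subgroups, which is the classical argument of the linear theory. Finally, for each irrational angle, we choose radii at which the corresponding character has infinite order.

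\section{Dynamics of formally integrable germs}

\subsection{Normal forms}

Theorem~\ref{theo.main} follows from item 1 of theorem~\ref{theo.general} and from the next two propositions, the first of which is classical. Their proofs, and that of proposition~\ref{prop.sharp}, are given in section~\ref{s.props}.

\begin{prop}\label{prop.normal}
A non-resonant holomorphic or symplectic germ is formally integrable. In the holomorphic case the frequency map can be taken constant.
\end{prop}

\begin{prop}\label{prop.holo}
Let $f$ be a non-resonant holomorphic germ whose eigenvalues are all neutral. Then every holomorphic germ which is H\"older conjugate to $f$ is formally integrable.
\end{prop}

\subsection{Reduction to the neutral directions}

Let $f,g,h$ be as in theorem~\ref{theo.general}. We use the coordinates of definition~\ref{def.integrable}, with neutral variables $z\in\bbC^n$ for $f$ and $w\in\bbC^{n'}$ for $g$. We put
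$$
F(z)=R_{\omega(z)}z,\qquad G(w)=R_{\omega'(w)}w,\qquad \alpha=\omega(0),\qquad\alpha'=\omega'(0).
$$
Since $\omega\circ F=\omega$, we have $F^k(z)=R_{k\omega(z)}z$. Let $u(z)$ be the neutral component of $h(z,0)$, and $v(w)$ that of $h^{-1}(w,0)$. We fix $\gamma\in(0,1)$ such that $h$ and $h^{-1}$, and thus $u$ and $v$, are $\gamma$-H\"older.

\begin{lemma}\label{lem.centre}
The maps $u\circ F-G\circ u$, $\ v\circ G-F\circ v$, $\ v\circ u-\mathrm{Id}$ and $u\circ v-\mathrm{Id}$ are flat.
\end{lemma}

\begin{proof}
For $k\in\bbZ$ write $h(F^k(z),0)=(w_k,y_k)$. Since $|F^k(z)|=|z|$, these points are $O(|z|^\gamma)$, and they satisfy
$$
g(w_k,y_k)=(w_{k+1},y_{k+1})+O(|z|^\infty)
$$
uniformly in $k$. If $L'$ is the hyperbolic part of $Dg(0)$, this gives
$$
\sup_k|y_{k+1}-L'y_k|\leq C|z|^\gamma\sup_k|y_k|+O(|z|^\infty).
$$
The operator $(y_k)\mapsto(y_{k+1}-L'y_k)$ is invertible on bounded sequences, because $L'$ is hyperbolic. Hence $\sup|y_k|$ is flat, and $h(z,0)=(u(z),0)+O(|z|^\infty)$. The same holds for $h^{-1}$ and $v$. The lemma now follows from the identities $hf=gh$ and $h^{-1}h=hh^{-1}=\mathrm{Id}$, since H\"older maps preserve flat errors.
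\end{proof}

\subsection{Shear}

Let $E\subset\bbR^n$ be the subspace spanned by the partial derivatives of $\omega$ at $0$ of all orders $\geq1$. Projecting $\omega-\alpha$ on $E$ changes $\omega$ by a flat term, which does not affect lemma~\ref{lem.centre}. So we assume that $\omega-\alpha$ takes its values in $E$, and we normalise $\omega'$ in the same way.

\begin{lemma}\label{lem.shear}
There are constants $C,D$ such that, for all $z$ near $0$ and all sufficiently small $\rho>0$, every $\xi\in E$ can be written
$$
\xi=\sum_{i=1}^{n+1}k_i\,\bigl(\omega(z^i)-\omega(z)\bigr)+\eta,
$$
with $|z^i-z|\leq\rho$, $\ k_i\in\bbZ$, $\ |k_i|\leq C|\xi|\rho^{-D}$ and $|\eta|\leq C\rho$.
\end{lemma}

\begin{proof}
We may assume $E\neq0$. Choose $D$ such that the derivatives of orders $1$ to $D$ span $E$. Let $\ell$ be a linear form of norm one on $E$. By compactness, at every $z$ near $0$, one of the derivatives of $\ell(\omega-\alpha)$ of orders $1$ to $D$ is bounded away from zero, uniformly in $z$ and $\ell$. Taylor's formula, and the equivalence of norms on polynomials of degree at most $D$, give
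$$
\sup_{|z'-z|\leq\rho}|\ell(\omega(z')-\omega(z))|\geq\rho^D/C.
$$
Therefore the convex hull of the vectors $\pm(\omega(z')-\omega(z))$ contains the ball of radius $\rho^D/C$ in $E$. Carath\'eodory's theorem yields the decomposition with real coefficients and $\eta=0$. It remains to round the coefficients towards zero.
\end{proof}

\section{Proof of theorem~\ref{theo.general}}\label{s.proof}

The conclusion of lemma~\ref{lem.centre} is symmetric in $u$ and $v$, so every statement about $u$ has a counterpart for $v$.

In this section $r$ is a positive parameter which tends to $0$ along an arbitrary set. Points, integers and functions are allowed to depend on $r$. A quantity is called
\begin{itemize}
\item \emph{small} if it is $O(r^\tau)$ for some $\tau>0$;
\item \emph{moderate} if it is $O(r^{-K})$ for some $K$;
\item \emph{negligible} if it is $O(r^K)$ for every $K$.
\end{itemize}
We write $x\approx x'$ when $x-x'$ is negligible. The maps $u,v$ send small points to small points, and a flat function is negligible at a small point.

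An estimate proved for all small points and all moderate integers is automatically uniform on sets such as $\{|z|\leq r^\tau,\ |k|\leq r^{-K}\}$: one applies it to a choice, for each $r$, at which the error is at least half of its supremum. In particular, a sum of a moderate number of such negligible errors is still negligible.

We denote by $\bbB_r$ the closed ball of radius $r$ about $0$, and by $\|\cdot\|$ the distance to $\bbZ$.

\subsection{Invariant functions}

A vector $t\in\bbR^n$ is \emph{admissible} if $t=k\alpha+\xi$, where $k\in\bbZ$ and $\xi\in E$ are moderate. Sums of two admissible vectors, and moderate integer multiples of them, are admissible. So is $\omega(z)$ for small $z$.

\begin{lemma}\label{lem.invariant}
Let $\psi$ be a function on a fixed ball about $0$, which is $\gamma$-H\"older uniformly in $r$. Suppose that $\psi(F(z))\approx\psi(z)$ for every small $z$. Then $\psi(R_tz)\approx\psi(z)$ for every small $z$ and every admissible $t$.
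\end{lemma}

\begin{proof}
Fix $K\geq1$ and let $\rho=r^K$. Consider $z'$ with $|z'-z|\leq\rho$, a moderate integer $k$, and any $s\in\bbR^n$. Applying the hypothesis $|k|$ times along the orbit of $R_sz'$ gives $\psi(R_{s+k\omega(z')}z')\approx\psi(R_sz')$. Rotations are isometries, so
\begin{equation}\label{eq.step}
\psi(R_{s+k\omega(z')}z)=\psi(R_sz)+O(\rho^\gamma).
\end{equation}
Since $\omega(z)-\alpha\in E$, we can write $t=k\omega(z)+\xi$ with $k$ and $\xi\in E$ moderate. By lemma~\ref{lem.shear}, $t$ is then, up to $O(\rho)$, a sum of $n+2$ vectors of the form $k'\omega(z')$, with $k'$ a moderate integer and $|z'-z|\leq\rho$. Using~(\ref{eq.step}) once for each of them we get $\psi(R_tz)-\psi(z)=O(r^{\gamma K})$. As $K$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Eigenfunctions}

The following lemma is the main step. Its content is that the factor $\lambda_j(t)$ does not depend on the point. This comes from the connectedness of the complement of a complex hyperplane.

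\begin{lemma}\label{lem.eigen}
For every $j$ and every admissible $t$ there is a number $\lambda_j(t)$ such that
$$
u_j(R_tz)\approx\lambda_j(t)\,u_j(z)\quad\mbox{for every small } z.
$$
\end{lemma}

\begin{proof}
Write $\varphi=u_j$ and $\mu(z)=\ee(\omega'_j(u(z)))$. At small points, lemma~\ref{lem.centre} gives
$$
\varphi\circ F\approx\mu\varphi,\qquad\mu\circ F\approx\mu .
$$
By lemma~\ref{lem.invariant}, we have $|\varphi\circ R_t|\approx|\varphi|$ and $\mu\circ R_t\approx\mu$ for admissible $t$. Since $R_t$ commutes with $F$, it follows that the function $(\varphi\circ R_t)\,\bar\varphi$ also satisfies the hypothesis of lemma~\ref{lem.invariant}. Thus, for admissible $t$ and $t'$,
\begin{equation}\label{eq.cocycle}
\varphi(R_{t+t'}z)\,\overline{\varphi(R_{t'}z)}\approx\varphi(R_tz)\,\overline{\varphi(z)} .
\end{equation}

Fix $K\geq1$. At small points where $|\varphi(z)|\geq r^K/2$, put
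$$
\kappa(t,z)=\varphi(R_tz)/\varphi(z).
$$
Then $|\kappa(t,z)|\approx1$, and~(\ref{eq.cocycle}) gives $\kappa(t+t',z)\approx\kappa(t,z)\kappa(t',z)$. Hence $\kappa(lt,z)\approx\kappa(t,z)^l$ for every moderate integer $l\geq0$.

We claim that if $z,z'$ are two such points with $|z-z'|\leq r^{3K/\gamma}$, then $\kappa(t,z)\approx\kappa(t,z')$. Indeed, by H\"older continuity, $\kappa(s,z)-\kappa(s,z')=O(r^K)$ uniformly for all $s\in\bbR^n$. So the ratio $\zeta=\kappa(t,z)/\kappa(t,z')$ satisfies $|\zeta|\approx1$ and, for any fixed $A$,
$$
\zeta^l=1+O(r^K)\quad\mbox{uniformly for } 0\leq l\leq r^{-A}.
$$
All these powers of $\zeta$ lie in the right half-plane, which forces $\arg\zeta=O(r^A)$. As $A$ is arbitrary, $\zeta\approx1$, and the claim is proved.

Let $e'_j$ be the $j$-th basis vector of $\bbC^{n'}$ and $z^*=v(re'_j)$. We have $\varphi(z^*)\approx r$, and we define $\lambda_j(t)=\kappa(t,z^*)$. This does not depend on $K$.

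Let $z$ be small, and consider first the values of $r$ for which $|\varphi(z)|\geq r^K$. We can join $u(z)$ to $re'_j$ by a path of bounded length, made of small points, inside $\{|w_j|\geq r^K\}$. Cut it into a moderate number of pieces of length at most $r^{4K/\gamma^2}$, and apply $v$ to the points of the subdivision. Since $u(v(w))\approx w$ and $v(u(z))\approx z$, we obtain a chain from $z$ to $z^*$ in which the claim applies to any two consecutive points. Hence $\kappa(t,z)\approx\lambda_j(t)$.

For the other values of $r$, both $\varphi(z)$ and $\varphi(R_tz)$ are $O(r^K)$. In all cases $\varphi(R_tz)-\lambda_j(t)\varphi(z)=O(r^K)$, and $K$ is arbitrary.
\end{proof}

\subsection{Construction of a compact group}\label{ss.group}

Let $N=n+n'$ and $M=\lceil r^{-2/\gamma^2}\rceil$. For $m\in\bbZ^n$ consider the continuous function
$$
u_{j,m}(z)=\int_{\bbT^n}u_j(R_sz)\,\ee(-m\cdot s)\,ds ,
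$$
which satisfies $u_{j,m}(R_tz)=\ee(m\cdot t)\,u_{j,m}(z)$ for every $t$. The Fej\'er mean of order $M$ of $u_j$ is a combination of the $u_{j,m}$ with $|m|_\infty\leq M$, with constant coefficients in $[0,1]$. Since $s\mapsto u_j(R_sz)$ is $\gamma$-H\"older, this mean differs from $u_j$ by $O(M^{-\gamma})=O(r^{2/\gamma})$.

Call $m$ a \emph{mode} of $u_j$ if
$$
|m|_\infty\leq M\quad\mbox{and}\quad\sup_{\bbB_r}|u_{j,m}|\geq r^{2/\gamma}M^{-N}.
$$
Keeping only the modes in the Fej\'er means, we get a continuous map $\tilde u:\bbB_r\to\bbC^{n'}$ with $\tilde u-u=O(r^{2/\gamma})$. If $|z|=r$, then $v(u(\pm z))\approx\pm z$ implies $|u(z)-u(-z)|\geq r^{1/\gamma}/C$. Therefore, for $r$ close enough to $0$,
\begin{equation}\label{eq.antipodes}
\tilde u(z)\neq\tilde u(-z)\quad\mbox{whenever } |z|=r .
\end{equation}
The modes of $v_i$ and the map $\tilde v$ are defined in the same way.

Let $\Gamma\subset\bbZ^n\times\bbZ^{n'}$ be the subgroup generated by the vectors $(m,-e'_j)$, for $m$ a mode of $u_j$, and $(-e_i,m')$, for $m'$ a mode of $v_i$. Let
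$$
H=\{(t,t')\in\bbT^n\times\bbT^{n'} :\ a\cdot(t,t')=0\mbox{ for all } a\in\Gamma\}.
$$
By construction we have the exact relations
\begin{equation}\label{eq.equivariant}
\tilde u\circ R_t=R_{t'}\circ\tilde u,\qquad \tilde v\circ R_{t'}=R_t\circ\tilde v\qquad\mbox{for } (t,t')\in H.
\end{equation}
The next lemma relates $\Gamma$ to the frequencies. Put $\Omega(z)=(\omega(z),\omega'(u(z)))\in\bbR^N$.

\begin{lemma}\label{lem.relations}~
\begin{enumerate}
\item For every moderate $a\in\Gamma$ and every small $z$, we have $\|a\cdot\Omega(z)\|\approx0$.
\item There is an integer $\Delta$, with $1\leq\Delta\leq N!\,M^N$, such that $\Delta a\in\Gamma$ whenever $a$ has finite order in $\bbZ^N/\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove item 1 for the generators. Let $m$ be a mode of $u_j$. Integrating lemma~\ref{lem.eigen} gives $u_{j,m}(R_tz)\approx\lambda_j(t)u_{j,m}(z)$ on $\bbB_r$. Evaluating at a point where $|u_{j,m}|$ is maximal, we get
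\begin{equation}\label{eq.mode}
\lambda_j(t)\approx\ee(m\cdot t)\quad\mbox{for every admissible } t.
\end{equation}
For small $z$ we may take $t=\omega(z)$, which yields
$$
\ee(\omega'_j(u(z)))\,u_j(z)\approx u_j(F(z))\approx\ee(m\cdot\omega(z))\,u_j(z).
$$
Fix $K\geq1$. The quantity $\|m\cdot\omega(z)-\omega'_j(u(z))\|$ is thus negligible at small points where $|u_j(z)|\geq r^K$. For an arbitrary small $z$, choose $w$ with $|w-u(z)|\leq4r^K$ and $|w_j|\geq2r^K$. Then $v(w)$ is such a point, and it lies at distance $O(r^{\gamma K})$ from $z$. So the quantity is $O(Mr^{\gamma K})$ at $z$. Since $K$ is arbitrary, it is negligible.

Symmetrically, if $m'$ is a mode of $v_i$, then $\|m'\cdot\omega'(w)-\omega_i(v(w))\|\approx0$ for small $w$. Taking $w=u(z)$ gives item 1 for the remaining generators.

We may assume $\Gamma\neq0$. Choose among the generators a maximal linearly independent family $a^1,\dots,a^k$, and let $\Gamma_0$ be the subgroup it generates. Let $\Delta\leq N!\,M^N$ be the absolute value of a non-zero $k\times k$ minor of this family. Let $a$ be an integer vector in its real span. By Cramer's rule, the coordinates of $a$ in the basis $(a^i)$ belong to $\Delta^{-1}\bbZ$, and they are moderate if $a$ is moderate. This proves item 2, and shows that $\Gamma/\Gamma_0$ has at most $\Delta^k$ elements.

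Every class of this finite group is therefore represented by a sum of at most $\Delta^k$ generators. If $a\in\Gamma$ is moderate, subtracting such a sum leaves a moderate element of $\Gamma_0$, whose coordinates in the basis $(a^i)$ are moderate integers. So $a$ is a signed sum of a moderate number of generators, and item 1 follows.
\end{proof}

\subsection{Comparison of the frequencies}

The character group of $H$ is $\bbZ^N/\Gamma$. The group $H$ acts on the coordinate $z_i$ through the class $\chi_i$ of $(e_i,0)$, and on $w_j$ through the class $\chi'_j$ of $(0,e'_j)$.

\begin{lemma}\label{lem.matching}
We have $n=n'$. Moreover there is a permutation $\sigma$, depending on $r$, with the following property. If $\chi_i$ or $\chi'_{\sigma(i)}$ has infinite order, then for a suitable sign
$$
\|\omega_i(z)\pm\omega'_{\sigma(i)}(u(z))\|\approx0\quad\mbox{for every small } z .
$$
\end{lemma}

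\begin{proof}
Let $\chi$ be a character of $H$. The characters which are trivial on $\ker\chi$ are the multiples of $\chi$. So the subspace $V\subset\bbC^n$ fixed by $\ker\chi$ is spanned by the $e_i$ with $\chi_i\in\bbZ\chi$, and the fixed subspace $V'\subset\bbC^{n'}$ has a similar description.

By~(\ref{eq.equivariant}), $\tilde u$ maps the sphere of radius $r$ of $V$ into $V'$. By~(\ref{eq.antipodes}) and the Borsuk--Ulam theorem, $\dim V\leq\dim V'$. The map $\tilde v$ gives the opposite inequality. Hence, for every cyclic subgroup $Z$ of $\bbZ^N/\Gamma$,
$$
\#\{i:\ \chi_i\in Z\}=\#\{j:\ \chi'_j\in Z\}.
$$
It follows that $\#\{i:\bbZ\chi_i=Z\}=\#\{j:\bbZ\chi'_j=Z\}$ for every such $Z$. Indeed, only finitely many $Z$ could violate this equality, and a minimal one would violate the previous equality.

Thus $n=n'$, and there is a permutation $\sigma$ with $\bbZ\chi_i=\bbZ\chi'_{\sigma(i)}$. When this group is infinite, its only generators are $\pm\chi_i$. Then one of the vectors $(e_i,\pm e'_{\sigma(i)})$ belongs to $\Gamma$, and we apply item 1 of lemma~\ref{lem.relations}.
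\end{proof}

\begin{proof}[Proof of item 1 of theorem~\ref{theo.general}]
We already know that $n=n'$. Let $\theta$ be irrational, and let $(q_l)$ be the denominators of its convergents. Recall that
$$
\|q\theta\|\geq\frac1{2q_l}\quad\mbox{for } 1\leq q<q_l .
$$
Fix $A$ such that $N!\,M^N\leq r^{-A}$ for $r$ close to $0$, and let $r$ run through the sequence defined by $r^{-A}=q_l/2$. Then $\|\Delta\theta\|\geq r^A/4$.

Suppose that $\alpha_i=\pm\theta$ modulo $\bbZ$. If $\chi_i$ had finite order along a subsequence, lemma~\ref{lem.relations}, applied at $z=0$, would make $\|\Delta\theta\|$ negligible. So $\chi_i$ has infinite order for large $l$. Lemma~\ref{lem.matching} at $z=0$ gives $\|\alpha_i\pm\alpha'_{\sigma(i)}\|\approx0$. This quantity takes finitely many values, so it vanishes for large $l$.

Thus $\sigma$ maps $\{i:\alpha_i=\pm\theta\}$ into $\{j:\alpha'_j=\pm\theta\}$, the equalities being modulo $\bbZ$. By symmetry the two sets have the same cardinality. These cardinalities are the multiplicities of $\ee(\theta)$ as an eigenvalue of $Df(0)$ and of $Dg(0)$.
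\end{proof}

\begin{proof}[Proof of item 2 of theorem~\ref{theo.general}]
By item 1 we can number the coordinates so that $\alpha'_j=\varepsilon_j\alpha_j$ modulo $\bbZ$. Fix $j$. If $\omega_j-\alpha_j$ and $\omega'_j-\alpha'_j$ are both flat, there is nothing to prove.

Suppose that $\omega_j-\alpha_j$ is not flat. Then its oscillation on $\bbB_r$ is at least a fixed power of $r$. If $\chi_j$ had finite order along a sequence of radii, lemma~\ref{lem.relations} would give $\|\Delta\omega_j\|\approx0$ on $\bbB_r$. Since the ball is connected, the oscillation of $\omega_j$ would be negligible, a contradiction. So $\chi_j$ has infinite order for all $r$ close to $0$. Likewise, if $\omega'_j-\alpha'_j$ is not flat, then $\chi'_j$ has infinite order, as one sees by taking $z=v(w)$ with $|w|\leq r$.

In both cases lemma~\ref{lem.matching} applies. The numbers $\pm\alpha_i$ are distinct modulo $\bbZ$, so evaluation at $z=0$ shows that $\sigma(j)=j$ and determines the sign. We obtain $\|\omega'_j(u(z))-\varepsilon_j\omega_j(z)\|\approx0$ uniformly on $\bbB_r$, and we conclude by taking $r=|z|$.
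\end{proof}

\section{Proof of theorem~\ref{theo.birkhoff}}

We work in symplectic coordinates in which $\omega=\nabla B(I)$ and $\omega'=\nabla B'(I)$. Here $u=h$ and $E=\bbR^n$. Let $b'$ be the Hessian matrix of $B'$ at $0$, and let $\varepsilon$ be the diagonal matrix of signs given by theorem~\ref{theo.general}. After renumbering, and adding an integer linear form to $B'$, we have $\varepsilon\nabla B'(0)=\nabla B(0)$. Since $b$ and $b'$ are invertible, the relation
\begin{equation}\label{eq.psi}
\varepsilon\,\nabla B'\circ\Psi=\nabla B
\end{equation}
defines a germ of diffeomorphism $\Psi$ of $(\bbR^n,0)$. Item 2 of theorem~\ref{theo.general} becomes
\begin{equation}\label{eq.actions}
I(h(z))=\Psi(I(z))+O(|z|^\infty).
\end{equation}

\begin{lemma}\label{lem.walls}
The Taylor series of $\Psi_j$ is divisible by $I_j$, and the Taylor series of $\det D\Psi$ is equal to $1$.
\end{lemma}

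\begin{proof}
We use the notation of section~\ref{s.proof}. The set $h(\bbB_r)$ contains a ball of radius $r^{1/\gamma}/C$, so $h_j$ has at least one mode $m$. By lemma~\ref{lem.relations} and theorem~\ref{theo.general}, $\|(m-\varepsilon_je_j)\cdot\omega\|\approx0$ on $\bbB_r$. On the other hand, since $b$ is invertible, the oscillation of $a\cdot\omega$ on $\bbB_r$ is at least $r^2/C$ for every non-zero integer vector $a$. Hence $m=\varepsilon_je_j$.

The vector $t=e_j/2$ is admissible, and~(\ref{eq.mode}) gives $\lambda_j(t)\approx-1$. If $z_j=0$ then $R_tz=z$, so $h_j(z)\approx0$ by lemma~\ref{lem.eigen}. By~(\ref{eq.actions}), $\Psi_j$ is flat on the face $\{I_j=0\}$ of the orthant $\{I\geq0\}$. This proves the first assertion. In particular $D\Psi(0)$ is diagonal, and its entries are positive by~(\ref{eq.actions}).

Let $I^0\geq0$ with $|I^0|=r$, and consider the cube $Q=I^0+[0,r^K]^n$, where $K\geq1$. The set $\{z:I(z)\in Q\}$ has volume $r^{nK}$. On its image under $h$, the actions lie at a negligible distance from $\Psi(Q)$. Since $h$ preserves volume,
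$$
r^{nK}\leq r^{nK}\bigl(\det D\Psi(I^0)+O(r^K)\bigr).
$$
So $\det D\Psi\geq1$ on the orthant, up to a flat error. The same holds for $\Psi^{-1}$, and $\Psi$ preserves the orthant up to a flat error. Hence $\det D\Psi-1$ is flat on the orthant, which proves the second assertion.
\end{proof}

From now on all maps are replaced by their Taylor series. Let $d_1,\dots,d_n>0$ be the diagonal entries of $D\Psi(0)$. By~(\ref{eq.psi}), the symmetric matrix $b'^{-1}$ has entries $d_ic_{ij}\varepsilon_j$. The generic twist condition implies $c_{ij}\neq0$, so $d_i\varepsilon_j=d_j\varepsilon_i$ for all $i,j$. Thus the signs are all equal, and so are the $d_i$. Their product is $1$, hence $D\Psi(0)=\mathrm{Id}$. Replacing $B'$ by $-B'$ if necessary, we have $\nabla B'\circ\Psi=\nabla B$ and $b'=b$. It remains to prove that $\Psi=\mathrm{Id}$.

Otherwise, let $\xi\neq0$ be the homogeneous part of lowest degree $k\geq2$ of $\Psi-\mathrm{Id}$. By lemma~\ref{lem.walls}, $I_j$ divides $\xi_j$, and $\operatorname{div}\xi=0$. Let $S$ be the part of degree $k+1$ of $B-B'$. Then $\nabla S=b\xi$, so that
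$$
\xi_j=\partial_{\nu_j}S,\qquad \sum_{i,j}c_{ij}\,\partial_i\partial_jS=0,
$$
where $\nu_j$ is the $j$-th column of $c$. Thus $S$ is harmonic for the bilinear form $b$, which may be indefinite.

We have $b(\nu_j,I)=I_j$ and $b(\nu_i,\nu_j)=c_{ij}$. Let
$$
s_j(I)=I-2I_j\nu_j/c_{jj}
$$
be the $b$-orthogonal reflection in the hyperplane $\{I_j=0\}$. The polynomial $S-S\circ s_j$ is harmonic. It is divisible by $I_j^2$, because $\partial_{\nu_j}S$ vanishes on the hyperplane. Since $c_{jj}\neq0$, the Laplacian of a non-zero polynomial vanishing to order exactly $l\geq2$ on this hyperplane vanishes there to order exactly $l-2$. Hence $S=S\circ s_j$.

Let $i\neq j$. By the generic twist condition, $b$ is non-degenerate on the plane spanned by $\nu_i$ and $\nu_j$. The map $s_is_j$ is the identity on the orthogonal complement of this plane. On the plane it has determinant $1$ and trace $4c_{ij}^2/(c_{ii}c_{jj})-2$, so it has infinite order. Its powers are therefore Zariski dense in the one-dimensional group of rotations of the plane. Consequently $S$ is annihilated by the infinitesimal rotation $I\mapsto I_i\nu_j-I_j\nu_i$, that is,
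$$
I_i\xi_j=I_j\xi_i .
$$
It follows that $\xi=P(I)\,I$ for a homogeneous polynomial $P$ of degree $k-1$. Then $0=\operatorname{div}\xi=(n+k-1)P$, so $\xi=0$. This contradiction completes the proof. \qed

\section{Proof of propositions~\ref{prop.sharp}, \ref{prop.normal} and~\ref{prop.holo}}\label{s.props}

\begin{proof}[Proof of proposition~\ref{prop.sharp}]
We twist along a time function. This is the usual way to unwind a focus, and we recall a similar example in $\bbR^3$ from work of Ortega, Ruiz del Portal and S\'anchez-Gabites.

Let $a$ be a smooth non-decreasing function with $a(0)=0$ and $a(s)>0$ for $s>0$. On $\bbC\times\bbR^2$ define
$$
f_\theta(z,q,p)=\bigl(\ee(\theta+p\,a'(|z|^2))\,z,\ q+a(|z|^2),\ p\bigr).
$$
Writing $z=\sqrt s\,\ee(\phi)$, one checks that $f_\theta$ preserves the constant symplectic form $ds\wedge d\phi+dp\wedge dq$. Its eigenvalues are $\ee(\pm\theta),1,1$. The map
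$$
h(z,q,p)=\Bigl(\ee\Bigl(\frac{(\theta'-\theta)\,q}{a(|z|^2)}\Bigr)z,\ q,\ p\Bigr),
$$
extended by the identity on $\{z=0\}$, is a homeomorphism with $hf_\theta=f_{\theta'}h$. Its inverse has the same form.

Consider two points near $0$ at distance $\delta$, and let $t\geq\delta$. If one of them satisfies $|z|\leq2t$, their images are at distance at most $7t$. Otherwise the segment joining them lies in $\{|z|\geq t\}$, where $|Dh|\leq C/a(t^2)^2$. In both cases the distance between the images is
\begin{equation}\label{eq.modulus}
O\bigl(t+\delta/a(t^2)^2\bigr).
\end{equation}
With $a(s)=s$ and $t=\delta^{1/5}$ we obtain item 2.

For item 1, the hypothesis on $\varpi$ means that the increasing function $\eta(s)=\bigl(\varpi^{-1}(\sqrt s)\bigr)^{1/4}$ is flat. Put $a(s)=\int\eta(sx)\beta(x)\,dx$, where $\beta$ is a smooth probability density supported in $[1,2]$. Then $a$ is non-decreasing, $a\geq\eta$, and $a^{(k)}(s)=O(s^{-k}\eta(2s))$. So $a$ is smooth and flat at $0$. Thus $f_\theta$ differs from its linear part by a flat term, and is formally integrable. For $t=\varpi(\delta)$ we have $a(t^2)^2\geq\sqrt\delta$, so~(\ref{eq.modulus}) is $O(\varpi(\delta)+\sqrt\delta)=O(\varpi(\delta))$.
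\end{proof}

\begin{proof}[Proof of proposition~\ref{prop.normal}]
Write $Df(0)=R_\alpha\oplus L$, with $L$ hyperbolic. On homogeneous polynomial maps from the neutral space to the hyperbolic space, the operator $P\mapsto L\circ P-P\circ R_\alpha$ is invertible. So there is a unique formal invariant manifold tangent to the neutral space.

If $f$ is holomorphic, this manifold is complex, and the restriction of $f$ to it is formally linearisable by Poincar\'e's theorem (see~\cite{Ar}). If $f$ is symplectic, the manifold is symplectic, because the neutral space is. By the formal theorems of Darboux and Birkhoff (see~\cite{Do}), the restriction is then formally symplectically conjugate to $z\mapsto R_{\nabla B(I)}z$ for some formal series $B$. Borel's lemma realises the formal coordinates and the series $B$ by $C^\infty$ maps.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop.holo}]
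In suitable smooth coordinates we have $f=R_\alpha+O(|z|^\infty)$. Hence, for every $K$ and all $s$ close enough to $0$, the iterates $f^k$ with $|k|\leq s^{-K}$ map $\bbB_s$ into $\bbB_{2s}$. Let $g$ be holomorphic and H\"older conjugate to $f$. Then, for every $K$ and all $r$ close enough to $0$, the iterates $g^k$ with $|k|\leq r^{-K}$ are defined and bounded by $1$ on $\bbB_r$.

Fix $D\geq1$, and let $U$ be the operator $\varphi\mapsto\varphi\circ g$ on $D$-jets of holomorphic functions. Cauchy's inequalities show that $U^k$ has norm $O(r^{-D})$ for $|k|\leq r^{-2D}$. So this norm is $O(|k|^{1/2})$ as $k\to\pm\infty$, and $U$ is diagonalisable with eigenvalues of modulus one.

In particular $\Lambda=Dg(0)$ is linearly conjugate to a rotation. Moreover, each Taylor coefficient of $\Lambda^{-k}g^k$ is a finite combination of sequences $\zeta^k$ with $|\zeta|=1$. The means $\frac1l\sum_{k=0}^{l-1}\Lambda^{-k}g^k$ therefore converge coefficientwise. Their limit is a formal series $\Phi$, tangent to the identity, with $\Phi\circ g=\Lambda\Phi$. By Borel's lemma, $g$ is formally integrable, with a constant frequency map.
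\end{proof}

\end{document}
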